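# D3 instantons on ample divisors of Calabi-Yau orientifolds, with and without bulk fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which Calabi-Yau orientifolds contain D3 instantons with exactly the two fermion zero modes required for a superpotential. For any O3/O7 orientifold of a threefold with $h^{1,0}=h^{2,0}=0$, and any ample class pulled back from the quotient, we prove that every large odd multiple contains invariant divisors on which an odd worldvolume flux lifts all deformation modes. When the Freed-Witten condition holds, this gives infinitely many $O(1)$ instantons with two neutral fermion zero modes, whatever their arithmetic genus. If $H_1=0$ and the D7 branes form $SO(8)$ stacks, the same flux can remove every D3-D7 zero mode. Such instantons persist under any supersymmetric three-form flux at large volume.

## 1 Introduction

The stabilization of Kähler moduli in Type IIB theory relies on superpotentials generated by D3 instantons [2]. An instanton contributes when it has exactly two fermion zero modes, and without fluxes its M-theory lift must have arithmetic genus one [3]. Park [1] worked out the conditions from the D3-D3 and D3-D7 sectors, and showed that on $K3\times T^2/Z_2$ a bulk flux can remove the excess modes. Related analyses are [4].

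Bianchi, Collinucci and Martucci [5] found that worldvolume flux can also lift deformation modes. They froze a hyperplane section of the octic and expected the mechanism to be generic, leaving the D3-D7 modes aside. To our knowledge it has been verified only in individual examples, such as [5, 6]. For the base $P^1\times P^2$ it was reported to be unavailable [7].

Here we prove a general existence result. Let $Y$ be a smooth projective threefold with trivial canonical bundle and $h^{1,0}=h^{2,0}=0$. Let $\sigma$ be a holomorphic involution with $\sigma^*\Omega=-\Omega$, whose fixed loci are O3 and O7 planes of the standard negative charge. Let $H$ be the pullback of an ample, globally generated line bundle on $Y/\sigma$.

We call $H$ *admissible* if $c_1(H)\equiv 2B \pmod 2$, where $B$ is the half-integral B-field. For odd $m$ this is the Freed-Witten condition [8] for a flux-free brane in the class $mH$. If $B=0$, twice any $H$ is admissible. If there are no O3 planes and $B=[\mathrm{O7}]/2$, the pullback of $-K_{Y/\sigma}+2A$ is admissible for all sufficiently ample $A$. In both cases admissible rays are dense in the invariant Kähler cone.

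Our results are the following.

**(A)** *For every $H$ and every sufficiently large odd $m$, there are a smooth invariant $D_0\in|mH|$ and a nonempty open cone $\mathcal C\subset H^2(D_0,\mathbb R)_-$ with this property: each $\gamma\in\mathcal C$ is of type $(1,1)$ on a nearby invariant divisor $D_\gamma$, where its mass matrix (2.1) is nondegenerate. For admissible $H$ this gives infinitely many $O(1)$ instantons whose only D3-D3 zero modes are four translations and two fermions.*

**(B)** *Suppose also that $H_1(Y,\mathbb Z)=0$ and that the D7 branes form $SO(8)$ stacks with trivial bundles on the O7 planes. Then infinitely many of these instantons have no D3-D7 zero modes.*

**(C)** *Under the assumptions of (B), any fixed supersymmetric three-form flux still admits infinitely many such instantons, each valid at sufficiently large volume.*

Thus the zero mode conditions of [1] can be met along every Kähler direction, even if $Y$ has no rigid divisor.

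The closest mathematical result is Voisin's [9]: on a general sufficiently ample surface in $Y$, some $(1,1)$ class has a nondegenerate form (2.1). A general surface is not invariant, so it carries a $U(1)$ instanton with two extra universal modes. We need an invariant surface, an odd class, and nondegeneracy on both eigenspaces of $\sigma$. We borrow Voisin's strategy of combining a nodal degeneration with a projection to $P^3$, but both estimates must be made anew. Certain families of double covers were treated in another context by Benoist [10].

Statements (A) and (B) are geometric theorems, translated by the standard open string dictionary at weak coupling. Statement (C) also uses perturbation theory in dilute fluxes. As in [1, 5], our conclusions concern individual instantons, and we do not exclude cancellations among instantons of equal action. We do not cover $K3\times T^2$, which has $h^{1,0}\ne0$. Admissible classes may also fail to exist when non-spin O7 planes and O3 planes occur together.

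Section 2 proves (A) and (B). Section 3 adds the bulk flux, and section 4 gives two examples.

## 2 Zero mode analysis without bulk fluxes

### 2.1 The mass matrix

Let $D\in|mH|$ be smooth and defined by an even section. Its normal bundle $N$ is identified with $K_D$ by $\Omega$, and $H^1(\mathcal O_D)=0$. Write
$$V=H^0(D,N)=V_+\oplus V_- .$$
Without flux, each element of $V_+$ gives a modulus and a fermion doublet, and each element of $V_-$ gives a fermion doublet.

An odd flux $\gamma\in H^{1,1}(D)_-$ is automatically primitive. It preserves the $O(1)$ projection, which leaves two of the four universal fermion modes [11]. The other massless states are counted by $\mathrm{Ext}^1(\mathcal E,\mathcal E)$ and its dual $\mathrm{Ext}^2$, where $\mathcal E$ is the sheaf on $Y$ describing the brane [12].

Since $H^1(\mathcal O_D)=0$, the group $\mathrm{Ext}^1$ consists of the first order deformations of $D$ along which $\gamma$ stays of type $(1,1)$. It is therefore the kernel of
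$$M_\gamma(a,a')=\int_D\big(\rho(a)\lrcorner\,\gamma\big)\wedge(a'\lrcorner\,\Omega),\qquad a,a'\in V, \tag{2.1}$$
where $\rho$ is the Kodaira-Spencer map. We must make $M_\gamma$ nondegenerate.

We have $\rho(a)=a\cup e$, where $e\in H^1(T_D\otimes N^{-1})$ is the class of the normal sequence. Hence
$$M_\gamma(a,a')=\lambda_\gamma(aa'),\qquad \lambda_\gamma=e\lrcorner\,\gamma\in H^2(N^{-1})=H^0(N^2)^*.$$
Up to sign, $\gamma\mapsto\lambda_\gamma$ is the connecting map of the conormal sequence. By Serre duality its image is the annihilator of
$$J=\mathrm{im}\big(H^0(D,T_Y\otimes N)\to H^0(D,N^2)\big).$$
Because $\Omega$ is odd, odd classes $\gamma$ give exactly the space $\Lambda$ of *invariant* functionals annihilating $J$. For these, $V_+$ and $V_-$ are orthogonal.

On $V_\pm$ the quadrics in $\Lambda$ have base locus
$$Z_\pm=\{a\in V_\pm: a^2\in J\}.$$
For $a\in V_\pm$, let $\mathrm{rk}(a)$ be the rank of multiplication by $a$ from $V_\pm$ to $H^0(N^2)/J$. We claim that a general $\lambda\in\Lambda$ is nondegenerate on $V_\pm$ provided
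$$\mathrm{rk}(a)\ge\dim Z_\pm\quad\text{for all nonzero } a\in Z_\pm. \tag{2.2}$$
Indeed, by Bertini's theorem any null vector of a general $\lambda$ lies in $Z_\pm$. The functionals with a given null vector $a$ have codimension $\mathrm{rk}(a)$ in $\Lambda$. So the pairs $([a],\lambda)$ with $a\in Z_\pm$ null for $\lambda$ form a set of dimension at most $\dim\Lambda-1$, which cannot dominate $\Lambda$.

We will bound $\dim Z_\pm$ independently of $m$ and show that $\mathrm{rk}(a)$ grows with $m$.

### 2.2 A projection to $P^3$

Fix even sections $x_0,\dots,x_3$ of $H$ without common zeros. They define a finite $\sigma$-invariant map $f:Y\to P^3$ of degree $d=H^3$. Put
$$R=\mathbb C[x_0,\dots,x_3],\qquad S=\bigoplus_{n\geq 0} H^0(Y,H^n).$$
The groups $H^1(H^n)$ and $H^2(H^n)$ vanish for all integers $n$. By Horrocks' criterion, $S$ is then a free graded $R$-module of rank $d$. We fix a homogeneous basis and refer to the coefficients of an element as its components.

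Take a general $F\in R_m$ and let $D=f^{-1}\{F=0\}$. This divisor is smooth and invariant, misses the O3 planes, and is transverse to the O7 planes. We have $V=S_m/\mathbb CF$ and $H^0(N^2)=S_{2m}/FS_m$.

Let $g_i=\partial F/\partial x_i$ and $I=(g_0,\dots,g_3)S$. Write $g(v)=\sum v_ig_i$ for $v\in S^4$, and let $\tilde J\subset S_{2m}$ be the preimage of $J$. We need two comparisons between $\tilde J$ and $I$.

First,
$$\tilde J\subset I. \tag{2.3}$$
For $\xi\in H^0(D,T_Y\otimes N)$, the section $df(\xi)$ lifts through the Euler sequence because $H^1(D,N)=0$. The lift extends to some $v\in S_{m+1}^4$, and the normal component of $\xi$ is $g(v)|_D$. Since $F\in I$, this proves (2.3).

Second, let $\mathcal T\subset S_{m+1}^4$ consist of those $v$ whose image in $H^0(f^*T_{P^3}\otimes H^m)$ equals $df(\xi)$ for some $\xi\in H^0(Y,T_Y\otimes H^m)$. Then
$$g(\mathcal T)\subset\tilde J\quad\text{has codimension at most } h^{2,1}(Y). \tag{2.4}$$
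This holds because the obstruction to extending $\xi$ from $D$ to $Y$ lies in $H^1(T_Y)$. An extension lifts to $\mathcal T$ since $H^1(Y,H^m)=0$, and multiples of the Euler vector give $FS_m$.

### 2.3 The base locus

We bound $Z_\pm$ by specializing $F$ to Chmutov's Chebyshev surface. Let $m=2r+1$ with $r\ge6$. For $y=\cos\theta$ define polynomials of degree $j$ by
$$U_j=\frac{\sin(j+1)\theta}{\sin\theta},\qquad P_j=\frac{\cos(j+\frac12)\theta}{\cos\frac\theta2},\qquad Q_j=\frac{\sin(j+\frac12)\theta}{\sin\frac\theta2}.$$
Put $p=P_r$ and $q=Q_r$. The polynomial $T=\cos m\theta$ satisfies $T'=m\,pq$. It equals $-1$ at the roots of $p$ and $+1$ at the roots of $q$. The addition formula for the sine gives
$$qP_j-pQ_j=2U_{r-1-j},\qquad 0\le j<r. \tag{2.5}$$

Let $F_*$ be the homogenization of $T(y_1)+T(y_2)+T(y_3)+1$. The equations $T'(y_i)=0$ define a reduced grid. It splits into eight subgrids, labelled by which of $p,q$ vanishes in each coordinate. The nodes of $F_*$ are the subgrids $qpp$, $pqp$ and $ppq$, and $F_*$ is nonzero on the other five.

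**Polynomials through the nodes.** We claim that those of degree at most $m$ span at most 51 dimensions.

Reduce such a polynomial $a$ modulo the $T'(y_i)$. The part removed is a combination of the $T'(y_i)$ with linear coefficients, which accounts for 12 dimensions. The remainder is uniquely
$$a_\emptyset+\sum_i p(y_i)a_i+\sum_{i<j}p(y_i)p(y_j)a_{ij},$$
where all coefficients have degree less than $r$ in each variable, $\deg a_i\le r+1$, and $\deg a_{ij}\le1$. The last sum vanishes on the nodes and accounts for 12 more dimensions.

Expand $a_\emptyset=\sum c_kU_{k_1}U_{k_2}U_{k_3}$, with the $i$th factor a function of $y_i$. Vanishing on $qpp$, together with (2.5), forces
$$a_1=\tfrac12\sum c_k\,Q_{r-1-k_1}U_{k_2}U_{k_3}.$$
The bound on $\deg a_1$ then gives $k_2+k_3\le k_1+2$ whenever $c_k\ne0$. The other two nodal subgrids give the permuted inequalities. Adding them in pairs yields $k_i\le2$. So $a_\emptyset$ has at most 27 coefficients, and it determines the $a_i$. This proves the claim.

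**Relations among the derivatives.** We claim that every relation $\sum u_ig_i=0$ for $F_*$ with $\deg u_i\le m+1$ is a Koszul relation.

The forms $g_1,g_2,g_3$ are a regular sequence generating the ideal of the grid. It is therefore enough to show that $u_0$ vanishes on the grid. By Euler's identity, $u_0$ vanishes on the five subgrids that are not nodes.

Reduce $u_0$ as above, now with $q$ in place of $p$. Vanishing on $qqq$ kills the first term. Vanishing on $pqq$, $qpq$ and $qqp$ kills the next three. What remains is
$$\sum_{i<j}q(y_i)q(y_j)u_{ij},\qquad\deg u_{ij}\le2 .$$
On $ppp$, (2.5) turns the term with $u_{12}$ injectively into a combination of $U_{k_1}U_{k_2}U_{k_3}$ with $k_1,k_2\ge r-3$ and $k_3\le2$. The other two terms involve the permuted index sets. These three sets are disjoint for $r\ge6$, so every $u_{ij}$ vanishes. This proves the claim.

It follows that $g:S_{m+1}^4\to S_{2m}$ has the same rank at $F_*$ as at a general $F$. Hence $I_{2m}$ forms a vector bundle near $F_*$. The condition $a^2\in I$ is then closed in $(F,[a])$, and the dimension of its solution set is upper semicontinuous in $F$.

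Move $F_*$ by a general projective transformation, so that $f$ is unramified over its nodes. If $a\in S_m$ and $a^2\in I$, then $a$ vanishes on the reduced fibres over the nodes. So each of its $d$ components vanishes at the nodes. With (2.3), we conclude that for general $F$
$$\dim Z_\pm\le 51\,d. \tag{2.6}$$

### 2.4 The rank of multiplication

Let $a\in S_m\setminus\mathbb CF$ have definite parity. If $a$ is even, put $t=1$ and $k=0$.

If $a$ is odd, use a general odd section $t\in S_k$, with $k$ large but fixed independently of $m$. Odd sections of high degree have no base points outside the fixed locus. We may therefore assume that $t$ has a reduced divisor, vanishes simply along the O7 planes, and vanishes on no other component of the ramification divisor of $f$.

In either case $tR_{m-k}$ has the same parity as $a$. So $\mathrm{rk}(a)$ is at least the rank of
$$\mu:R_{m-k}\to S_{2m}/\tilde J,\qquad u\mapsto uta .$$
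We show that $\mathrm{rank}\,\mu>m-k$ for large $m$, uniformly in $a$.

**Suppose $a\notin I$.** We first check that $ta\notin I$ for general $F$. If $ta=\sum c_ig_i$ with $c_i\in S_{k+1}$, then $\sum c_ig_i$ vanishes on $\{t=0\}$. It suffices to show that this forces each $c_i$ to vanish there, since we can then divide by $t$. This is an open condition on $F$, so one example is enough.

Choose four finite subsets $\Sigma_i$ of $\{t=0\}$, all of whose points have distinct images in $P^3$, such that a section in $S_{k+1}$ vanishing on any one subset vanishes on $\{t=0\}$. For large $m$ we can interpolate an $F$ whose gradient at each point of $\Sigma_i$ is the $i$th coordinate covector. This $F$ has the required property.

So some component $w\in R$ of $ta$, of degree at most $m+k$, is nonzero in $R/(g_0,\dots,g_3)$. Let
$$\mathfrak a=\{u\in R: uw\in(g_0,\dots,g_3)\},\qquad h(n)=\dim(R/\mathfrak a)_n .$$
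By (2.3), $\mathrm{rank}\,\mu\ge h(m-k)$. The ring $R/(g_0,\dots,g_3)$ is Gorenstein with socle degree $4m-8$. Therefore
$$h(n)\ne0\quad\text{for }0\le n\le 3m-8-k. \tag{2.7}$$

We use two standard facts.

* Macaulay's bound: if $h(n)\le n$, then $h(n+1)\le h(n)$.
* Green's theorem ([13], Theorem 2 with $p=0$): a base-point-free subspace $W\subset R_n$ of codimension $c$ satisfies $WR_c=R_{n+c}$.

If $h(m-k)\le m-k$, the first fact gives $h(m)\le m-k$. The space $\mathfrak a_m$ is base-point-free, since it contains every $x_jg_i$. The second fact then gives $h(2m-k)=0$, contradicting (2.7) for $m\ge8$. Hence $\mathrm{rank}\,\mu>m-k$.

**Suppose $a\in I$.** Write $a=g(s)$, where $s\in S_1^4$ has the parity of $a$. Let $\bar s$ be its image in $H^0(f^*T_{P^3})$, and consider the rational vector field $\zeta=df^{-1}(\bar s)$.

If $\zeta$ were regular, it would vanish, because $H^0(T_Y)=0$. Then $s$ would be a multiple of the Euler vector and $a\in\mathbb CF$. So $\zeta$ has a pole along a component $\Delta$ of the ramification divisor.

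The field $t\zeta$ still has a pole along $\Delta$. This needs an argument only when $a$ is odd and $\Delta$ is an O7 plane, locally $\{z=0\}$ with $\sigma^*z=-z$. Suppose the pole is simple. Since $\zeta$ is odd, $z\zeta|_\Delta$ is nonzero and tangent to $\Delta$. It is killed by $df$, since $df(z\zeta)=z\bar s$. This is impossible, because $f|_\Delta$ is finite and hence generically an immersion. So the pole has order at least two and survives multiplication by $t$.

The $g_i$ form a regular sequence in $S$. The kernel of $g:S_{m+1}^4\to S_{2m}$ thus consists of Koszul relations and has dimension at most $6\dim S_2$. By (2.4), the subspace $\{u:uts\in\mathcal T\}$ has codimension at most $h^{2,1}+6\dim S_2$ in $\ker\mu$.

For $u$ in this subspace, $ut\zeta$ is regular, so $u$ vanishes on the surface $f(\Delta)\subset P^3$. Therefore
$$\mathrm{rank}\,\mu\ \ge\ \binom{m-k+2}{2}-h^{2,1}(Y)-6\dim S_2 ,$$
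which exceeds $m-k$ for large $m$.

In both cases $\mathrm{rk}(a)>m-k$. By (2.6), condition (2.2) holds on both eigenspaces for all sufficiently large odd $m$.

### 2.5 Quantized fluxes

Fix such a divisor $D_0$. We have shown that $\det M_\gamma$ is a nonzero polynomial on $H^{1,1}(D_0)_-$. It is therefore nonzero at some real class $\gamma_0$.

The remaining step is the usual density argument of Green, as used in [9]. Invariant divisors $D_z$ near $D_0$ form a smooth family with tangent space $V_+$. Identify their cohomology groups by parallel transport. For a real odd class $\gamma$, let
$$\Phi(z,\gamma)\in H^{0,2}(D_z)_-$$
be its $(0,2)$ part. At $z=0$ the target is dual to $V_+$, and the $z$-derivative of $\Phi$ at $(0,\gamma_0)$ is the invertible map $M_{\gamma_0}|_{V_+}$.

The implicit function theorem solves $\Phi=0$ for all $\gamma$ near $\gamma_0$, and $M_\gamma$ remains nondegenerate on all of $V$. Rescaling $\gamma$ does not change the solution $D_\gamma$. This gives the cone $\mathcal C$. By shrinking it we can keep $D_\gamma$ in any given neighbourhood of $D_0$.

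For admissible $H$, the allowed fluxes arise by twisting the flux-free brane with a Real line bundle $E$, that is, a line bundle with an antilinear involution covering $\sigma$. Examples are $L\otimes\sigma^*\bar L$ for any smooth line bundle $L$. Their classes $c_1(L)-\sigma^*c_1(L)$ form a lattice $\Gamma$ of full rank in $H^2(D_0,\mathbb R)_-$.

An open cone contains infinitely many points of every translate of $\Gamma$. This also accommodates the shift of the flux by an odd B-field modulus. For each such point the line bundle is holomorphic on $D_\gamma$, and $\mathrm{Ext}^1=\mathrm{Ext}^2=0$. This proves (A).

### 2.6 The D3-D7 sector

Now assume the hypotheses of (B). Let $C$ be the smooth curve in which $D_0$ meets the O7 planes. On each component, the D3-D7 strings are eight real left-moving fermions. They contribute the Pfaffian of [1], which here is
$$\mathrm{Pf}\,\big(\bar\partial_{S_-\otimes E|_C}\big)^{\oplus8}, \tag{2.8}$$
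where $S_-$ is a spin structure. It is nonzero exactly when $H^0(C,S_-\otimes E)=0$. The description of such factors by theta functions is developed in [14].

The curve $C$ is fixed pointwise, so $E|_C$ is the complexification of a real line bundle. Any unitary connection compatible with the Real structure restricts to its flat $O(1)$ connection. Thus the flux replaces $S_-$ by another spin structure, as the $Z_2$ gauge field does on the Type I D1 string [15]. We show that every spin structure occurs.

Real line bundles on $D_0$ are classified by equivariant maps to $CP^\infty$, with $\sigma$ acting by conjugation. A real line bundle on $C$ defines such a map on a tubular neighbourhood of $C$. Let $\tilde X$ be the complement of this neighbourhood, and let $X=\tilde X/\sigma$. The action on $\tilde X$ is free and $X$ is an oriented four-manifold. The only obstruction to extending the map lies in
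$$H^3(X,\partial X;\tilde{\mathbb Z})\cong H_1(X;\tilde{\mathbb Z}), \tag{2.9}$$
where $\tilde{\mathbb Z}$ is the sign local system of the cover $\pi:\tilde X\to X$.

The sequence $0\to\mathbb Z\to\pi_*\mathbb Z\to\tilde{\mathbb Z}\to0$ identifies (2.9) with the cokernel of the transfer $H_1(X,\mathbb Z)\to H_1(\tilde X,\mathbb Z)$. By the Lefschetz theorem, $H_1(D_0,\mathbb Z)=H_1(Y,\mathbb Z)=0$. So $H_1(\tilde X,\mathbb Z)$ is generated by the meridians of $C$. Each meridian is the transfer of the corresponding meridian in $X$. Hence (2.9) vanishes, and every real line bundle on $C$ extends.

Every smooth curve has a spin structure without sections. Otherwise all theta constants $\theta[\epsilon](0)$ would vanish, by Riemann's theorem. The addition formula would then force all second order theta functions to vanish at the origin, although they have no common zero [16].

Choose such a spin structure on each component of $C$, and let $E_0$ be a Real line bundle on $D_0$ that realizes them all. By semicontinuity they remain without sections on nearby divisors. Shrink $\mathcal C$ accordingly.

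Tensoring $E_0$ with $L\otimes\sigma^*\bar L$ does not change the real line bundle on $C$. Therefore every class in
$$\big(c_1(E_0)+\Gamma\big)\cap\mathcal C \tag{2.10}$$
gives an instanton with two fermion zero modes and a nonzero Pfaffian (2.8). This proves (B). Mobile D3 branes add no zero modes, since we may choose $D_0$ and its neighbours to avoid them.

Counting lattice points in (2.10) gives at least $c\,n^{b_-/2}$ such instantons with $-\int\gamma^2\le n$ for large $n$. Here $c>0$ and $b_-=\dim H^2(D_0,\mathbb R)_-$.

The absence of D3-D7 zero modes is an open condition on the D7 branes. For each instanton it therefore also holds at a general point of any irreducible family of D7 configurations containing the $SO(8)$ point.

## 3 D3 instantons in the presence of bulk flux

Turn on a fixed flux $G_3=F_3-\tau H_3$ of type $(2,1)$, leaving the discrete data on the orientifold planes unchanged. We must check that the instantons still exist and that their extra modes stay massive.

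Since $H^3(D_0,\mathbb Z)=0$, and the equivariant obstruction (2.9) vanishes, the additional B-field can be trivialized on an invariant neighbourhood of $D_0$. There $H_3=dB_1$ with $B_1$ odd. The worldvolume flux is the curvature of $E$ minus $B_1$, and we write $\mathcal F$ for it and $\gamma$ for $c_1(E)$.

The condition $\mathcal F^{0,2}=0$ requires
$$\Phi(z,\gamma)=\Phi_1(z), \tag{3.1}$$
where $\Phi_1(z)$ is the Dolbeault class of $B_1^{0,2}$ on $D_z$. This is a smooth function independent of $\gamma$. Dividing (3.1) by $|\gamma|$ makes it a small perturbation of the equation in section 2.5. It therefore has an isolated solution near $D_0$ for every sufficiently large $\gamma$ in a slightly smaller cone.

Given (3.1), an odd change of connection removes $\mathcal F^{0,2}$ pointwise. Adding $i\partial\bar\partial$ of an odd function then makes $\mathcal F$ primitive. This Poisson equation is solvable because the Kähler form is even and $\mathcal F$ is odd. Both steps are linear elliptic problems with sources independent of the size of $\gamma$. So $\mathcal F$ differs from the harmonic form $\gamma^{1,1}$ by a uniformly bounded form.

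To first order in the fluxes, the fermion action of [17] gives a mass matrix on the harmonic modes that is linear in $\mathcal F$ and $G_3$. Its bulk flux term is the one used in [1]. For harmonic $\mathcal F$, its worldvolume term is the contraction of $\mathcal F$ with the extrinsic curvature and $\Omega$, computed in [5]. On each of $V_\pm$ this is (2.1), up to complex conjugation and a nonzero normalization.

If $Y$ has overall radius $\ell$, both terms scale as $\alpha'/\ell^3$ at fixed flux quanta. The mass matrix is thus
$$\frac{\alpha'}{\ell^3}\Big(M_{\gamma^{1,1}}+O(1)\Big), \tag{3.2}$$
where the $O(1)$ term is bounded independently of $\gamma$ and $\ell$.

On a small closed subcone, the least singular value of $M_{\gamma^{1,1}}$ is at least a positive constant times $|\gamma|$. So (3.2) is invertible for large $\gamma$. For each such $\gamma$, higher orders in the fluxes, including warping, are suppressed by further powers of $\alpha'/\ell^2$. They cannot destroy invertibility at large $\ell$. The two Goldstone fermions remain, since the background is supersymmetric.

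Finally, odd forms pull back to zero on the O7 planes. The connection on $C$ is therefore still the flat one of section 2.6, and (2.8) is still nonzero. This establishes (C).

## 4 Examples

### 4.1 First case: the double cover of $P^3$

Let $Y$ be the double cover of $P^3$ branched over an octic, with hyperplane class $h$. It has one Kähler modulus and no rigid divisor. The O7 class is $4h$, so we take $B=0$ and $H=2h$. For a divisor of degree $n=2m$,
$$\dim V_+=\binom{n+3}{3}-1,\qquad \dim V_-=\binom{n-1}{3}.$$
The flux-free index is $1+\dim V_--\dim V_+=-2n^2$. Moreover $S_-=\mathcal O_C(m+2)$ has sections, so the flux-free Pfaffian vanishes.

The flux-free instanton thus fails both conditions of [1]. By (A) and (B), suitable fluxes satisfy both for every large odd $m$. The example of [5] has $n=1$, where $V_-=0$.

### 4.2 Second case: the double cover of $P^1\times P^2$

Let $Y$ be the double cover of $P^1\times P^2$ branched in bidegree $(4,6)$. This is the orientifold limit of a base with no divisor of arithmetic genus one [3]. The O7 class is $(2,3)$. With $B=[\mathrm{O7}]/2$, the classes $H=(2,1)$ and $H=(2,3)$ are admissible and span both Kähler directions.

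Statements (A), (B) and (C) apply to both classes. In particular, the failure of flux lifting reported for this base in [7] cannot extend to divisors of high degree.
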